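\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}

\newcommand{\qed}{\hfill$\square$\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\fin}{f_{\mathrm{in}}}
\newcommand{\proofof}[1]{\smallskip\noindent{\sl Proof of #1.}\ }

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{Cooling of inelastic hard spheres: an elementary proof of
self-similarity and of Haff's law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the spatially homogeneous Boltzmann equation for inelastic hard
spheres with a constant restitution coefficient. We give a short,
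self-contained proof of the theorem of Mischler and Mouhot that a smooth
self-similar profile exists and lies between two exponentials. Momentum
conservation and the triangle inequality bound the first absolute moment
from below. This yields Haff's law at once, and it allows the profile to
be built as a measure, with no $L^p$ theory. The tail is then controlled
by a single convex test function, and smoothness by an induction on the
decay of the Fourier transform.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

\subsection{The model}

Fix a dimension $N\ge2$ and a restitution coefficient $e\in[0,1)$, and set
$\alpha=(1+e)/2$. A collision with parameter $\sigma\in\Sp^{N-1}$ turns the
velocities $v,v_*\in\R^N$ into
\begin{equation}\label{coll}
v'=v-z,\qquad v_*'=v_*+z,\qquad
z=\frac\alpha2\,\big(u-|u|\sigma\big),\qquad u=v-v_* .
\end{equation}
Its rate is $|u|\,b(\hat u\cdot\sigma)$, where $\hat u=u/|u|$ and $b$ is a
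measurable function with
\begin{equation}\label{hypb}
0<b_0\le b\le b_1<\infty,\qquad
\int_{\Sp^{N-1}}b(\hat u\cdot\sigma)\,d\sigma=1 .
\end{equation}
The normalization is harmless: multiplying $b$ by a constant amounts to
changing the mass, which will be arbitrary. The velocity distribution
$f(t,v)\ge0$ solves
\begin{equation}\label{Beq}
\partial_tf=Q(f,f),\qquad f(0)=\fin .
\end{equation}
Here $Q=Q^+-Q^-$ is defined by the dual formulation of \cite{MM}, on which
the conservation laws rest and which includes the case $e=0$:
\begin{equation}\label{defQ}
\begin{gathered}
\la Q^+(f,f),\psi\ra=\iiint|u|\,b(\hat u\cdot\sigma)\,\psi(v')\,
f f_*\,d\sigma\,dv\,dv_*,\\
Q^-(f,f)=L_f\,f,\qquad L_f(v)=\int|v-v_*|\,f_*\,dv_* .
\end{gathered}
\end{equation}
These formulas also make sense for measures with finite first moment. The
strength of the dissipation is measured by
\[
\tau=\frac{1-e^2}{8}\int_{\Sp^{N-1}}(1-\hat u\cdot\sigma)\,
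b(\hat u\cdot\sigma)\,d\sigma\ \in\ (0,1/4].
\]

\subsection{Rescaled variables}

A change of variables in (\ref{defQ}) gives
$Q(g(\lambda\cdot),g(\lambda\cdot))(v)=\lambda^{-N-1}Q(g,g)(\lambda v)$ for
$\lambda>0$. Hence $(1+t)^NG((1+t)v)$ is a solution of the Boltzmann
equation exactly when
\begin{equation}\label{prof}
Q(G,G)=\nabla_v\cdot(v\,G).
\end{equation}
Such a $G$ is called a {\em self-similar profile}. If $G$ is a profile of
mass $1$, then
\begin{equation}\label{scale}
G_\rho(v)=\rho^{N+1}G(\rho v)
\end{equation}
is a profile of mass $\rho$. The Dirac mass $\delta_0$ solves (\ref{prof})
too, and any construction has to avoid it.

\subsection{Motivation}

Haff \cite{Haff} predicted that the temperature of a granular gas decays
like $t^{-2}$, which is the rate of a self-similar solution. Mischler and
Mouhot \cite{MM} proved this law and constructed smooth profiles with
exponential tails. They exclude concentration at $\delta_0$ by uniform
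$L^p$ bounds in rescaled variables. These bounds rest on a Carleman
representation and on an inelastic version of Lions's regularity theorem
for $Q^+$. The profile is a fixed point of the semigroup built in
\cite{MMR}. Its smoothness comes from the propagation of Sobolev norms and
the decay of singularities. Its tail comes from the Povzner estimates and
moment summation of Bobylev, Gamba and Panferov \cite{BGP}.

Alonso and Lods \cite{AL1} extended Haff's law to variable restitution
coefficients. In \cite{AL2} they gave two simpler arguments, one based on
entropy, the other on moments of order $2$ and higher under a weak
inelasticity condition. The work closest to ours is that of Alonso,
Bagland, Cheng and Lods \cite{ABCL} on a one-dimensional model. They find
the cooling rate from lower bounds on moments, use these bounds to obtain
a fixed point different from $\delta_0$ among probability measures, and
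then show that it is an $L^1$ function. We borrow this plan. Our aim is to
show that it can be carried out for hard spheres in any dimension, and
continued up to smoothness and pointwise bounds, by elementary means.

\subsection{Notation}

We write $\la v\ra=(1+|v|^2)^{1/2}$, $L^1_k=L^1(\la v\ra^k\,dv)$ and
$m_k(g)=\int|v|^k\,dg$. The energy of a solution is $\EE(t)=m_2(f(t))$. A
star means evaluation at $v_*$. A measure is {\em radial} if it is
invariant under the orthogonal group, and
$\widehat g(\xi)=\int\rme^{-i\xi\cdot v}\,dg$. The letters $C$ and $c$ stand
for positive constants that can be computed from $N,e,b_0,b_1$. In
Subsection~\ref{ss:boot} they may also depend on the index $s$.

\subsection{Main results}

The first statement is the main theorem of \cite{MM} (Theorem~1.1 there).

\begin{theo}\label{selfsim}
For every $\rho>0$, equation (\ref{prof}) has a radial solution
$G\in C^\infty(\R^N)\cap L^1_2$ with mass $\rho$ and momentum $0$ such that
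\[
\forall\,v\in\R^N,\qquad
a_1\,\rme^{-a_2|v|}\le G(v)\le A_1\,\rme^{-A_2|v|}.
\]
The constants $a_1,a_2,A_1,A_2>0$ can be computed from $N,e,b_0,b_1,\rho$.
\end{theo}

The second is Haff's law. It contains \cite[Theorem~1.2]{MM}, where
$\fin\in L^p$ is required.

\begin{theo}\label{haff}
Let $0\le\fin\in L^1_2$ have mass $\rho>0$ and momentum $0$. Let
$0\le f\in C(\R_+;L^1_2)\cap L^1_{\rm loc}(\R_+;L^1_3)$ solve (\ref{Beq}).
Then for all $t\ge0$
\[
\frac1\rho\,\Big(\frac1{m_1(\fin)}+2t\Big)^{-2}\ \le\ \EE(t)\ \le\
\Big(\frac1{\sqrt{\EE(0)}}+\tau\sqrt{2\rho}\;t\Big)^{-2}.
\]
If $\fin\in L^p$ with $p>1$, then $m_1(\fin)$ has an explicit positive lower
bound depending only on $N$, $p$, $\rho$ and $\|\fin\|_{L^p}$.
\end{theo}

In \cite{MM} it is also assumed that $b$ is nondecreasing and convex, and
that $e>0$ unless $N=3$. We need neither assumption. That paper has a
third theorem, on the regularity and tails of time-dependent solutions,
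which we neither use nor reprove.

\subsection{Method of proof}

Since $|v'|+|v_*'|\ge|v+v_*|$, a collision lowers $|v|+|v_*|$ by at most
twice the smaller speed. As a result $\la Q(f,f),|v|\ra\ge-2m_1(f)^2$, and
Haff's law follows (Section~\ref{s:mom}).

For the same reason, an explicit Euler step for the rescaled equation
preserves a convex compact set of probability measures defined by a lower
bound on $m_1$ and an upper bound on $m_2$. Its fixed points converge to a
profile other than $\delta_0$, so no Cauchy theory is needed. We then test
(\ref{prof}) against $\cosh(\lambda|v|)$. This weight is convex and
submultiplicative as a function of $|v|^2$, so energy dissipation alone
gives an exponential moment (Section~\ref{s:meas}). Treating such a moment
by one inequality and a continuity argument is an idea of \cite{ACGM},
where it is combined with Povzner estimates.

In Section~\ref{s:reg} we show that if $\widehat G$ decays like
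$|\xi|^{-s}$, then it decays like $|\xi|^{-s-1/2}$. We use Bobylev's
identity \cite{Bob}, and we let the factor $|u|$ act as a singular integral
in Fourier variables, much as in \cite{KR}. That the average over $\sigma$
gains regularity is the principle behind \cite{BD}; here only the crude
bound (\ref{sphere}) is needed. The pointwise lower bound comes from the
radial differential inequality already used in \cite{MM}, which follows
\cite{GPV}.

Besides the theorems of Prokhorov and Schauder--Tychonoff, we use three
textbook facts. The first two are
\begin{equation}\label{bessel}
\Big|\int_{\Sp^{N-1}}\rme^{-i\xi\cdot\sigma}\,d\sigma\Big|\le C\,|\xi|^{-1/2},
\end{equation}
\begin{equation}\label{levy}
|u|=c_N\int_{\R^N}\big(1-\cos(u\cdot\zeta)\big)\,\frac{d\zeta}{|\zeta|^{N+1}} .
\end{equation}
The third is the Landau--Kolmogorov inequality on a ball $B$ of radius
$1$: for each integer $n\ge2$,
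\begin{equation}\label{LK}
\|\nabla w\|_{L^\infty(B)}\le C_{N,n}\,\|w\|_{L^\infty(B)}^{1-1/n}\,
\|w\|_{C^n(B)}^{1/n}.
\end{equation}

\subsection{Symmetric, strong and Fourier forms of the collision operator}

The substitution $(v,v_*,\sigma)\mapsto(v_*,v,-\sigma)$ exchanges $v'$ and
$v_*'$. Therefore
\begin{equation}\label{sym}
\begin{gathered}
\la Q(g,g),\psi\ra=\iint|u|\,A\psi\;dg\,dg_*,\\
A\psi(v,v_*)=\frac12\int_{\Sp^{N-1}}
\big(\psi(v')+\psi(v_*')-\psi(v)-\psi(v_*)\big)\,b(\hat u\cdot\sigma)\,d\sigma .
\end{gathered}
\end{equation}
The map $\hat u\mapsto b(\hat u\cdot\,)$ is continuous with values in
$L^1(\Sp^{N-1})$. So $|u|\,A\psi$ is continuous whenever $\psi$ is.

If $g$ is a function, we change variables from $(v,v_*)$ to $(w,u)$ with
$w=v'$, at fixed $\sigma$. The Jacobian is $1$, so for almost every $w$
\begin{equation}\label{strong}
Q^+(g,g)(w)=\iint|u|\,b(\hat u\cdot\sigma)\,g(w+z)\,g(w+z-u)\,d\sigma\,du .
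\end{equation}

Finally, set
\[
H(p,q)=\iint|u|\,\rme^{-i(p\cdot v+q\cdot v_*)}\,dg\,dg_*,\qquad
\xi^-=\frac\alpha2\big(\xi-|\xi|\sigma\big),\qquad\xi^+=\xi-\xi^- .
\]
Take $\psi(v)=\rme^{-i\xi\cdot v}$ in (\ref{defQ}), and apply to $\sigma$ a
reflection exchanging $\hat u$ and $\hat\xi=\xi/|\xi|$. This turns
$b(\hat u\cdot\sigma)$ into $b(\hat\xi\cdot\sigma)$, and $\xi\cdot v'$ into
$\xi^+\cdot v+\xi^-\cdot v_*$. We obtain Bobylev's identity
\begin{equation}\label{bob}
\widehat{Q^+}(\xi)=\int_{\Sp^{N-1}}b(\hat\xi\cdot\sigma)\,H(\xi^+,\xi^-)\,d\sigma,
\qquad\widehat{Q^-}(\xi)=H(\xi,0).
\end{equation}

\section{Moments of order one and two, and Haff's law}\label{s:mom}

\begin{lem}\label{mom}
Every collision satisfies $|v'|^2+|v_*'|^2\le|v|^2+|v_*|^2$. Moreover
\[
A\big(|\cdot|^2\big)=-\tau\,|u|^2,\qquad
|u|\,A\big(|\cdot|\big)\ge-2\,|v|\,|v_*| .
\]
\end{lem}

\proofof{Lemma~\ref{mom}}
By (\ref{coll}),
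\[
|v'|^2+|v_*'|^2-|v|^2-|v_*|^2=2|z|^2-2z\cdot u
=-\frac{1-e^2}4\,|u|^2\,(1-\hat u\cdot\sigma).
\]
This gives the first two claims. For the third, momentum conservation gives
\[
|v'|+|v_*'|\ge|v+v_*|\ge|v|+|v_*|-2\min(|v|,|v_*|).
\]
Hence $A(|\cdot|)\ge-\min(|v|,|v_*|)$, while $|u|\le2\max(|v|,|v_*|)$. \qed

\proofof{Theorem~\ref{haff}}
Since $Q^\pm(f,f)\in L^1_{\rm loc}(\R_+;L^1_2)$, we may test (\ref{Beq})
against $1$, $v$, $|v|$ and $|v|^2$. Mass and momentum are conserved, so
$\iint|u|^2ff_*=2\rho\,\EE$. Lemma~\ref{mom} and Jensen's inequality give
\[
\frac{dm_1}{dt}\ge-2m_1^2,\qquad
\frac{d\EE}{dt}=-\tau\iint|u|^3ff_*\le-\tau\,2^{3/2}\rho^{1/2}\,\EE^{3/2}.
\]
That is, $(1/m_1)'\le2$ and $(\EE^{-1/2})'\ge\tau\sqrt{2\rho}$. We integrate
and use $\EE\ge m_1^2/\rho$.

If $\fin\in L^p$, define $r$ by $|B(0,r)|^{1-1/p}\|\fin\|_{L^p}=\rho/2$. By
H\"older's inequality at least half of the mass lies outside $B(0,r)$, so
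$m_1(\fin)\ge\rho r/2$. \qed

\section{Self-similar profiles in the space of measures}\label{s:meas}

\subsection{Existence}

Let $\KK$ be the set of radial probability measures $g$ on $\R^N$ such that
\[
m_1(g)\ge\frac14,\qquad m_2(g)\le\frac9{\tau^2}.
\]
Its elements satisfy $m_1\le3/\tau$. The set $\KK$ is convex and contains
the uniform measure on $\Sp^{N-1}$. It is compact for the weak topology,
because the bound on $m_2$ gives tightness and makes $m_1$ continuous,
while $m_2$ is lower semicontinuous.

\begin{prop}\label{exist}
There is $G\in\KK$ with $m_3(G)<\infty$ such that
\begin{equation}\label{weak}
\int v\cdot\nabla\psi\,dG+\iint|u|\,A\psi\;dG\,dG_*=0
\end{equation}
for every $\psi\in C^1(\R^N)$ for which
$(|\psi|+|v|\,|\nabla\psi|)/\la v\ra^2$ is bounded.
\end{prop}

\proofof{Proposition~\ref{exist}}
Let $0<h\le\tau/12$. Put $k_h=\min(|u|,1/h)$ and $\psi_h(v)=\psi((1+h)v)$.
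For $g\in\KK$ define $\Phi_hg$ by
\begin{equation}\label{euler}
\begin{aligned}
\int\psi\,d(\Phi_hg)&=\iint\Big[(1-hk_h)\,\psi_h(v)
+hk_h\int b(\hat u\cdot\sigma)\,\psi_h(v')\,d\sigma\Big]\,dg\,dg_*\\
&=\int\psi_h\,dg+h\iint k_h\,A\psi_h\;dg\,dg_* .
\end{aligned}
\end{equation}
The first line shows that $\Phi_hg$ is a radial probability measure. The
second shows that $\Phi_h$ is weakly continuous, since $k_hA\psi_h$ is
bounded and continuous when $\psi$ is.

\smallskip\noindent{\sl Step 1: $\Phi_h$ maps $\KK$ into itself.}
Write $m_k=m_k(g)$. The function $x-2hx^2$ is increasing on $[0,3/\tau]$.
Lemma~\ref{mom} and $k_h\le|u|$ then give
\[
m_1(\Phi_hg)\ge(1+h)(m_1-2hm_1^2)\ge\tfrac14(1+h)(1-h/2)\ge\tfrac14 .
\]
The same lemma gives
\begin{equation}\label{m2h}
m_2(\Phi_hg)=(1+h)^2\Big(m_2-h\tau\iint k_h|u|^2\,dg\,dg_*\Big).
\end{equation}
With $\kappa=2/\tau\le1/h$ we have $k_h|u|^2\ge\kappa|u|^2-\kappa^3$. Also
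$\iint|u|^2\,dg\,dg_*=2m_2$. Hence
\[
m_2(\Phi_hg)\le(1+h)^2\Big((1-4h)\,m_2+\frac{8h}{\tau^2}\Big)
\le(1+h)^2(1-3h)\,\frac9{\tau^2}\le\frac9{\tau^2}.
\]

\smallskip\noindent{\sl Step 2: the limit $h\to0$.}
By the Schauder--Tychonoff theorem, $\Phi_h$ has a fixed point $g_h\in\KK$.
Along some sequence $h\to0$, $g_h$ converges weakly to some $G\in\KK$. For
$\psi\in C^1_c$, (\ref{euler}) reads
\[
\int\frac{\psi_h-\psi}h\,dg_h+\iint k_h\,A\psi_h\;dg_h\,dg_{h*}=0 .
\]
The first integrand tends uniformly to $v\cdot\nabla\psi$. The second tends
locally uniformly to $|u|A\psi$ and is at most $2\|\psi\|_\infty|u|$ in
modulus. Since $m_2(g_h)$ is bounded, we obtain (\ref{weak}) for
$\psi\in C^1_c$.

By (\ref{m2h}), $\tau\iint k_h|u|^2\,dg_h\,dg_{h*}\le2m_2(g_h)\le18/\tau^2$.
Jensen's inequality in $v_*$ and lower semicontinuity give
\[
m_3(G)\le\iint|u|^3\,dG\,dG_*\le18/\tau^3 .
\]
For general $\psi$, apply (\ref{weak}) to $\psi(v)\chi(v/n)$, where $\chi$ is
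a smooth cutoff, and let $n\to\infty$. Convergence is dominated because
$m_3(G)<\infty$. \qed

From now on $G$ is this measure, and $m_1=m_1(G)$, $L=L_G$,
$Q^\pm=Q^\pm(G,G)$. The function $L$ is convex and even, so it is smallest
at the origin. Thus
\begin{equation}\label{L}
\tfrac14\le m_1\le L(v)\le m_1+|v| .
\end{equation}

\subsection{An exponential moment}

\begin{prop}\label{expo}
With $\lambda_0=\tau^3/30$, we have $\int\rme^{\lambda_0|v|}\,dG\le4$.
\end{prop}

\proofof{Proposition~\ref{expo}}
The function $\cosh\sqrt x=\sum_kx^k/(2k)!$ is convex on $\R_+$. For
$n\ge1$, let $F$ be equal to it on $[0,n]$ and to its tangent line at $n$ on
$[n,\infty)$. Then $F$ is $C^1$, increasing and convex, $F(0)=1$, and
$F(x)\le\cosh\sqrt x$. Moreover
\begin{equation}\label{F}
F(x+y)\le F(x)\,F(y),\qquad 2xF'(x)\le\sqrt x\,F(x).
\end{equation}
Indeed, $F/F'$ equals $2\sqrt x\,\coth\sqrt x$ on $(0,n]$ and has slope $1$
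on $[n,\infty)$. So it is increasing, and it is at least $2\sqrt x$. The
first property means that $\log F$ is concave, hence subadditive. The
second is the other inequality in (\ref{F}).

For $0\le\lambda\le\lambda_0$ set
\[
\psi(v)=F(\lambda^2|v|^2)-1,\qquad X=\int\psi\,dG,\qquad Y=\int|v|\,\psi\,dG .
\]
Since $\psi$ grows quadratically, $X$ and $Y$ are finite, and $\psi$ is
admissible in (\ref{weak}). Let $E=|v|^2+|v_*|^2$; the case $E=0$ contributes
nothing below. Convexity of $F$ and $|v'|^2,|v_*'|^2\le E$ give
\[
\psi(v')+\psi(v_*')\le\frac{|v'|^2+|v_*'|^2}E\,\big(F(\lambda^2E)-1\big).
\]
By Lemma~\ref{mom}, the average of the fraction against $b\,d\sigma$ is
$1-2\tau|u|^2/E\in[0,1]$. By (\ref{F}),
$F(\lambda^2E)-1\le\psi+\psi_*+\psi\psi_*$. Therefore
\[
A\psi\le\frac12\,\psi\psi_*-\tau\,\frac{|u|^2}E\,(\psi+\psi_*).
\]
For fixed $v$, the half-space $\{v_*:v\cdot v_*\le0\}$ carries at least half
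of the mass of $G$. On it $|u|^2\ge E$, so $|u|^3/E\ge|v|$. Using also
$|u|\le|v|+|v_*|$, we get
\[
\iint|u|\,A\psi\;dG\,dG_*\le XY-\tau Y .
\]
By (\ref{F}) again, $v\cdot\nabla\psi\le\lambda|v|(1+\psi)$. Thus (\ref{weak})
yields
\[
(\tau-\lambda-X)\,Y\le\lambda\,m_1\le3\lambda/\tau .
\]
Splitting at $|v|=1$ also gives $X\le Y+\cosh\lambda-1\le Y+\lambda$.

Now $X$ is continuous in $\lambda$ and vanishes at $\lambda=0$. Suppose that
$X=\tau/2$ for some $\lambda\le\lambda_0$. Since $\lambda\le\tau/4$, we would
have $Y\le12\lambda/\tau^2$, and then $X\le13\lambda/\tau^2<\tau/2$, a
contradiction. So $X<\tau/2$ at $\lambda=\lambda_0$, for every $n$. Letting
$n\to\infty$ gives $\int\cosh(\lambda_0|v|)\,dG\le2$. \qed

\section{Regularity and tail behavior of the profile}\label{s:reg}

Let $\phi=\widehat G$. This function is real and radial, and $|\phi|\le1$.
By Proposition~\ref{expo}, each of its derivatives is bounded by a
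computable constant. Taking $\psi=\rme^{-i\xi\cdot v}$ in (\ref{weak}) gives
\begin{equation}\label{four}
\xi\cdot\nabla\phi=\widehat{Q^-}-\widehat{Q^+},
\end{equation}
and $|\xi\cdot\nabla\phi|=|\xi|\,|\nabla\phi|$ because $\phi$ is radial. We
shall prove, for $s=\frac12,1,\frac32,\dots$, the estimate
\begin{equation}\label{Ds}
\forall\,\xi\in\R^N,\qquad
|\phi(\xi)|+\la\xi\ra\,|\nabla\phi(\xi)|\le C\,\la\xi\ra^{-s}. \tag{$D_s$}
\end{equation}
Only $|\xi|\ge1$ has to be considered. The gain comes from the bound
\begin{equation}\label{sphere}
\forall\,x\in\R^N,\ \forall\,r>0,\qquad
\int_{\Sp^{N-1}}|x+r\sigma|^{-1/2}\,d\sigma\le C\,r^{-1/2}.
\end{equation}
To see it, choose a unit vector $\omega\perp x$. Then
$|x+r\sigma|\ge r|\sigma\cdot\omega|$, and $|\sigma\cdot\omega|^{-1/2}$ is
integrable on the sphere.

\subsection{Initial decay of the Fourier transform}

\begin{lem}\label{start}
Estimate $(D_{1/2})$ holds.
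\end{lem}

\proofof{Lemma~\ref{start}}
As $\sigma$ varies, $v'$ describes a sphere of radius
$\alpha|u|/2\ge|u|/4$. By (\ref{sphere}) and $b\le b_1$,
\[
\la Q^+,|v|^{-1/2}\ra\le C\iint|u|^{1/2}\,dG\,dG_*\le C .
\]
The function $\psi=(\eps^2+|v|^2)^{-1/4}$ satisfies $v\cdot\nabla\psi\le0$, so
(\ref{weak}) gives $\la Q^-,\psi\ra\le\la Q^+,\psi\ra$. We let $\eps\to0$ and
note that $G\le4Q^-$ by (\ref{L}). Each of the three radial measures
$\mu=Q^+,Q^-,G$ therefore satisfies $\int|v|^{-1/2}\,d\mu\le C$. Averaging
over spheres and using (\ref{bessel}), we get
$|\widehat\mu(\xi)|\le C|\xi|^{-1/2}$. With (\ref{four}) this is
$(D_{1/2})$. \qed

\subsection{Smoothness}\label{ss:boot}

\begin{prop}\label{boot}
For $s=\frac12,1,\frac32,\dots$, estimate $(D_s)$ implies $(D_{s+1/2})$.
Consequently $G$ has a $C^\infty$ density, and
$\|G\|_\infty+\|\nabla G\|_\infty\le\Lambda$ for a computable constant
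$\Lambda$.
\end{prop}

\proofof{Proposition~\ref{boot}}
Assume $(D_s)$. Apply (\ref{LK}) on $B(\xi,1)$ to the components of
$\nabla\phi$, with $n=2s+2$. This gives
\begin{equation}\label{der}
|\nabla\phi(\xi)|+|\nabla^2\phi(\xi)|\le C\,\la\xi\ra^{-s-1/2}.
\end{equation}
Inserting (\ref{levy}) in the definition of $H$, we find
\begin{equation}\label{H}
\begin{gathered}
H(p,q)=\frac{c_N}2\int\big(2P(0)-P(\zeta)-P(-\zeta)\big)\,
\frac{d\zeta}{|\zeta|^{N+1}},\\
\text{where}\quad P(\zeta)=\phi(p+\zeta)\,\phi(q-\zeta).
\end{gathered}
\end{equation}
Let $|\xi|\ge1$.

\smallskip\noindent{\sl Step 1: the gain term.}
For $|\zeta|\le1$, the second difference in (\ref{H}) is at most
$C|\zeta|^2\la p\ra^{-s}\la q\ra^{-s}$, by $(D_s)$ and (\ref{der}). For
$|\zeta|>1$ we bound its three terms separately. Hence
\[
|H(p,q)|\le C\int\la p+\zeta\ra^{-s}\la q-\zeta\ra^{-s}\,d\nu(\zeta),\qquad
\nu=\delta_0+\mathbf 1_{|\zeta|>1}\frac{d\zeta}{|\zeta|^{N+1}},
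\]
and $\nu$ is a finite measure. The vectors $\xi^++\zeta$ and $\xi^--\zeta$
add up to $\xi$, so one of them has length at least $|\xi|/2$. As
$s\ge1/2$, it follows that
\[
\la\xi^++\zeta\ra^{-s}\la\xi^--\zeta\ra^{-s}\le
C\,|\xi|^{-s}\,\big(|\xi^++\zeta|^{-1/2}+|\xi^--\zeta|^{-1/2}\big).
\]
As $\sigma$ varies, each of the two vectors describes a sphere of radius
$\alpha|\xi|/2$. So (\ref{bob}) and (\ref{sphere}) give
\[
|\widehat{Q^+}(\xi)|\le C\,|\xi|^{-s-1/2}.
\]

\smallskip\noindent{\sl Step 2: the loss term.}
By (\ref{levy}), $m_1=c_N\int(1-\phi(\zeta))\,|\zeta|^{-N-1}\,d\zeta$. We
combine this with (\ref{H}) at $(p,q)=(\xi,0)$:
\[
\widehat{Q^-}(\xi)-m_1\phi(\xi)=\frac{c_N}2\int\phi(\zeta)\,
\big(2\phi(\xi)-\phi(\xi+\zeta)-\phi(\xi-\zeta)\big)\,\frac{d\zeta}{|\zeta|^{N+1}} .
\]
For $|\zeta|\le|\xi|/2$, the second difference is at most
$C\min(|\zeta|,|\zeta|^2)\,|\xi|^{-s-1/2}$ by (\ref{der}). The function
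$\la\zeta\ra^{-s}\min(|\zeta|,|\zeta|^2)\,|\zeta|^{-N-1}$ is integrable. For
$|\zeta|>|\xi|/2$, the second difference is at most $4$ and
$|\phi(\zeta)|\le C|\xi|^{-s}$, so this region contributes at most
$C|\xi|^{-s-1}$. Thus
\[
|\widehat{Q^-}(\xi)-m_1\phi(\xi)|\le C\,|\xi|^{-s-1/2}.
\]

\smallskip\noindent{\sl Step 3: conclusion.}
Regard $\phi$ as a function of $k=|\xi|$. By (\ref{four}) and the two
previous steps,
\[
|k\,\phi'(k)-m_1\,\phi(k)|\le C\,k^{-s-1/2}\qquad(k\ge1).
\]
Since $k^{-m_1}\phi(k)\to0$ at infinity, integrating its derivative gives
\[
|\phi(k)|\le C\,k^{m_1}\int_k^\infty t^{-m_1-s-3/2}\,dt\le C\,k^{-s-1/2}.
\]
The same bound follows for $k\phi'(k)$, which proves $(D_{s+1/2})$.

Starting from Lemma~\ref{start}, we find that $\phi$ decays faster than any
power. Fourier inversion gives $G\in C^\infty$, and $(D_{N+2})$ provides
$\Lambda$. \qed

\subsection{Tail of the profile}

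We now write $G$ for the density, and $G(r)$ for its value at $|v|=r$. By
(\ref{weak}), it solves (\ref{prof}), that is,
\begin{equation}\label{ode}
r\,G'+(N+L)\,G=Q^+ .
\end{equation}

\begin{prop}\label{tail}
For all $v\in\R^N$,
\[
c\,\rme^{-2|v|}\le G(v)\le C\,\rme^{-\lambda_0|v|/(N+1)}.
\]
\end{prop}

\proofof{Proposition~\ref{tail}}
{\sl Step 1: upper bound.} On the ball of center $v$ and radius
$G(v)/(2\Lambda)\le1/2$, the density is at least $G(v)/2$.
Proposition~\ref{expo} then gives $c\,G(v)^{N+1}\rme^{\lambda_0|v|}\le4$.

\smallskip\noindent{\sl Step 2: lower bound for large velocities.}
Let $J(r)=r^{N+m_1}\rme^r\,G(r)$. By (\ref{ode}) and (\ref{L}),
\begin{equation}\label{mono}
J'(r)\ge r^{N+m_1-1}\,\rme^r\,Q^+(r)\ge0 .
\end{equation}
Put $R=144/\tau^2$. Since $G\in\KK$,
\[
\int_{1/8\le|v|\le R}|v|\,G\,dv\ge\frac14-\frac18-\frac{m_2(G)}R\ge\frac1{16}.
\]
So $G\ge c$ at some point of this annulus. By monotonicity, $J(r)\ge c$ for
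all $r\ge R$. As $m_1\le3/\tau$, we deduce
\begin{equation}\label{out}
G(v)\ge c\,\rme^{-2|v|}\qquad(|v|\ge R).
\end{equation}

\smallskip\noindent{\sl Step 3: lower bound for small velocities.}
Let $|w|\le R$. In (\ref{strong}), keep only the region where
$\hat u\cdot\sigma\le0$ and $|u|\ge U:=8R/(1-e)$. There
$|u|/4\le|z|\le\alpha|u|$, so both $|z|$ and $|z-u|$ lie between
$(1-e)|u|/4\ge2R$ and $2|u|$. Hence $|w+z|$ and $|w+z-u|$ lie in
$[R,3|u|]$, and (\ref{out}) gives
\[
Q^+(w)\ge c\,b_0\int_{|u|\ge U}|u|\,\rme^{-12|u|}\,du\ge c
\qquad\text{for a.e. }|w|\le R .
\]
Integrating (\ref{mono}) from $0$, we get $J(r)\ge c\,r^{N+m_1}$ for $r\le R$.
Thus $G(r)\ge c\,\rme^{-r}$ on $(0,R]$, and also at $r=0$ by continuity. \qed

\proofof{Theorem~\ref{selfsim}}
By Propositions~\ref{exist}, \ref{boot} and~\ref{tail}, $G$ is a smooth
radial profile of mass $1$ lying between two exponentials. In particular it
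belongs to $L^1_2$ and has zero momentum. The function $G_\rho$ of
(\ref{scale}) then has all the required properties, with $a_2=2\rho$ and
$A_2=\lambda_0\rho/(N+1)$. \qed

\section{Perspectives}

The estimates of Propositions~\ref{expo}, \ref{boot} and~\ref{tail} apply to
every solution of (\ref{weak}) in $\KK$ with finite third moment, not only to
the one constructed here. They do not compare two such solutions. The
conjectures of \cite{MM}, that the profile is unique and attracts all
solutions for every restitution coefficient, are therefore not addressed.
The exponent $\lambda_0$ has not been optimized. The behavior of
(\ref{ode}) without its gain term suggests that the true tail at unit mass
is $\rme^{-|v|}$ up to a power of $|v|$; (\ref{mono}) gives the lower half
of this statement.

\end{document}
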